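\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\jj}{\mathbf j}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\mult}{\operatorname{mult}}

\title{Thresholds for linear generation of effective cycles\\ on linear blowups of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Few cones of effective cycles are known outside the cases of curves and divisors. On a blowup of projective space along disjoint linear spaces there is at least an obvious candidate, the cone spanned by linear subvarieties. When the candidate is correct, the effective cone is called \emph{linearly generated}. This property survives when centres are forgotten, so it is governed by a threshold. Write $\rho_k(n,m)$ for the largest $r$ such that the cone of $k$-cycles on the blowup of $\PP^n$ in $r$ very general $m$-planes is linearly generated.

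For points, Coskun--Lesieutre--Ottem \cite{CLO} proved that $\rho_1(n,0)=2^n$ and that $2n-k+1\le\rho_k(n,0)<2^{n-k+1}+k$. Bini--Ugaglia \cite{BU} recently completed the proof that $\rho_2(4,0)=8$, and found an exponential lower bound for the analogous problem on $(\PP^1)^n$. For lines, Pintye--Prendergast-Smith \cite{PP} proved that $\rho_2(4,1)=4$ and $\rho_2(5,1)\ge5$. They asked for uniform bounds that apply to centres of any dimension.

In this paper we find the order of growth of the threshold for 2-cycles, for centres of any fixed dimension (Theorem \ref{main}). For lines and points the result reads
\[
1.36\,\frac{3^{n/2}}{n}<\rho_2(n,1)<1.88\,\frac{3^{n/2}}{n}\quad(n\gg0),\qquad\qquad \rho_2(n,0)\sim3^{n/2}.
\]
In Theorem \ref{small} we compute the threshold exactly for lines in $\PP^5$ and $\PP^6$. In Theorem \ref{allk} we answer the question of \cite{PP} with a bound that is explicit in $n$, $k$ and $m$. For fixed $k$ and $m$ and large $n$, it gives
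\[
(1+1/k)^{\,n-O(\sqrt n)}\le\rho_k(n,m)\le(k+1)^{n/k}.
\]
The following table lists values of $\rho_k(n,1)$. The bold entries and the last column are established here. In particular, the three cases left undecided in the tables of \cite{PP} are settled for very general lines.
\[
\begin{array}{c||c|c|c|c}
k\setminus n&4&5&6&n\to\infty\\ \hline\hline
1&\mathbf 9&5&\mathbf 9&2^n/(n+1)-O(n)\\
2&4&\mathbf 5&\mathbf 9&\Theta(3^{n/2}/n)
\end{array}
\]

The main tool is Theorem \ref{base}, which confines base loci to spans of a few centres. Its proof differentiates with respect to the centres, an idea that goes back to Xu \cite{Xu} and Ein--K\"uchle--Lazarsfeld \cite{EKL}. We then blow up the spans, as Brambilla--Dumitrescu--Postinghel \cite{BDP} do for points, but impose more vanishing along them than is forced.

Two questions remain open. For $m\ge1$ we do not determine the leading constant of $\rho_2(n,m)$. For $k\ge3$ we do not know whether the exponential growth rate is $(k+1)^{1/k}$, as it is for $k=1,2$.

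\section{Preliminaries}

We work over $\CC$, with $n\ge 2m+2$. The centres are $L_i=\PP(V_i)\subset\PP^n$ for $i\in[r]=\{1,\dots,r\}$. Here $V_i$ has a basis $p_{i0},\dots,p_{im}$, and the coordinates of all these vectors are algebraically independent over $\mathbf Q$. Any two such configurations are conjugate under $\operatorname{Aut}(\CC)$, so for our purposes this is the usual meaning of \emph{very general}.

Let $\Lambda_I$ be the span of the $L_i$ with $i\in I$. Any $\lfloor (n+1)/(m+1)\rfloor$ of the $V_i$ are linearly independent. Projection from $\Lambda_I$ takes the other centres to a very general configuration.

\subsection{Intersection theory}

Let $X$ be the blowup of $\PP^n$ in the $L_i$; for lines we also call it $X^n_r$. Let $H$ be the hyperplane class and $E_i\cong\PP^m\times\PP^{n-m-1}$ the exceptional divisors. The classes $H$ and $H_i=H-E_i$ are basepoint-free, and restrict on $E_i$ to the hyperplane classes of the two factors. For $\alpha\in N_k(X)$ put
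\[
d=H^k\alpha,\qquad v_i(0)=H_i^k\alpha,\qquad v_i(l)=E_iH^{l-1}H_i^{k-l}\alpha\quad(1\le l\le k).
\]
These numbers determine $\alpha$. They are non-negative if $\alpha$ is the class of a subvariety not contained in $E=\sum E_i$. Their partial sums are
\[
F_i(l):=v_i(0)+\dots+v_i(l)=H^lH_i^{k-l}\alpha .
\]

Put $D_t=H-tE$, which is ample on $E$ for $0<t<1$. Then $D_t^n=1-r\varphi_{n,m}(t)$, where
\[
\varphi_{n,m}(t)=n\binom{n-1}{m}\int_0^t(1-u)^mu^{n-1-m}du=\sum_{j=0}^m\binom nj(1-t)^jt^{n-j}.
\]
Note that $t^n\le\varphi_{n,m}(t)\le(n+1)^mt^{n-m}$. By counting monomials, multiplicity at least $tq$ along an $m$-plane imposes $(\varphi_{n,m}(t)+o(1))q^n/n!$ conditions on forms of degree $q\to\infty$; compare \cite{DHST}. We call $\varphi_{n,m}(t)$ the \emph{cost} of this requirement. Finitely many requirements of total cost less than 1 are met by some nonzero form.

\subsection{Cones of cycles}\label{cones}

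Following \cite{PP}, a subvariety of $X$ is \emph{linear} if it is the proper transform of a linear space or a product of linear spaces in some $E_i$. We ask whether the classes of these span the pseudoeffective cone $\Eff_k(X)$.

Assume $n>k+m$ and $n+1\ge(k+1)(m+1)$. Call $\jj\in\mathbf Z^r$ \emph{admissible} if $0\le j_i\le\min(k,m+1)$ and $\sum j_i\le k+1$. For such $\jj$ there is a $k$-plane $\PP(W)$ with $\dim W\cap V_i=j_i$ for all $i$: take the span of general $j_i$-dimensional subspaces of the $V_i$ and of further general vectors. Its proper transform has the class $\Pi_\jj$ given by $d=1$ and $v_i(l)=\delta_{l,j_i}$. Let $\mathcal P_k$ be the cone spanned by the $\Pi_\jj$ and the linear subvarieties of the $E_i$.

\begin{lemma}\label{measure}
Suppose all the numbers $v_i(l)$ of $\alpha$ are non-negative. Then $\alpha\in\mathcal P_k$ if and only if some measure on the admissible vectors gives mass $v_i(l)$ to $\{j_i=l\}$ for all $i$ and $l$.
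\end{lemma}
\begin{proof}
Such a measure expresses $\alpha$ in terms of the $\Pi_\jj$. Conversely, the class of $\PP^p\times\PP^{k-p}\subset E_i$ is one of the $\Pi_\jj$ if $p=k$. Otherwise it has $d=0$ and non-negative partial sums. Discard these last classes from an expression for $\alpha$. This leaves a measure of total mass $d$ giving mass at most $F_i(l)$ to $\{j_i\le l\}$. Moving mass downwards, one coordinate at a time, we achieve equality.
\end{proof}

\subsection{Toric varieties}

\begin{lemma}\label{toric}
In the setting of Section \ref{cones}, suppose the $V_i$ with $i\in I$ are independent. Let $Z\subset X$ be a subvariety of dimension $k$.
\begin{enumerate}
\item[(a)] We have $\sum_{i\in I}(d-v_i(0))\le(k+1)d$.
\item[(b)] If $I=[r]$, or if $Z$ maps into $\Lambda_I$ and $\Lambda_I$ meets no other centre, then $[Z]\in\mathcal P_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The blowup in the $L_i$ with $i\in I$ is toric, so its effective cones are spanned by invariant subvarieties \cite[Section 1.3]{PP}. These are linear subvarieties of the $E_i$ and proper transforms of coordinate subspaces, and the latter have classes $\Pi_\jj$. Apply this to the pushforward of $Z$. In case (b), $Z$ misses the other exceptional divisors, so the same expression is valid on $X$.
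\end{proof}

\subsection{Negative subvarieties}

The next lemma holds for any disjoint $m$-planes. For point blowups, Bini--Ugaglia \cite{BU} also obtain negative $k$-cycles from linear systems on subvarieties of dimension $k+1$.

\begin{lemma}\label{descent}
If $0<t<1$ and $D_t^n<0$, then for each $1\le k\le n$ there is a $k$-dimensional subvariety $W\not\subset E$ with $D_t^kW<0$.
\end{lemma}
\begin{proof}
We use descending induction, starting with $X$. Suppose $W$ has dimension $k\ge2$ and $D_t^kW<0$. Since $H^kW>0$, the cycle $EW$ is nonzero, and $u\mapsto D_u^kW$ has a smallest positive root $u_0<t$. For rational $0<u<u_0$ and sufficiently divisible $q$,
\[
h^0(W,qD_u)\ge h^0(W,qH)-\sum_{0\le l<qu}h^0\bigl(W\cap E,\mathcal O(q-l,l)\bigr).
\]
Boundedly many terms of the sum contribute $O(q^{k-1})$, and the others are given by the bigraded Hilbert polynomial of $W\cap E$. So the right side is $D_u^kW\,q^k/k!+O(q^{k-1})$, which is positive for large $q$. Hence $D_uW$ is effective and $D_{u_0}W$ is pseudoeffective. Moreover
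\[
D_t^{k-1}D_{u_0}W=-(t-u_0)\sum_{i=0}^{k-2}D_t^{\,i}D_{u_0}^{k-1-i}EW<0 .
\]
So $D_t^{k-1}$ is negative on some subvariety. This cannot lie in $E$, where $D_t$ is ample.
\end{proof}

\section{Base loci and nef divisors}

In this section we construct the nef divisors used later. We begin by showing that the multiplicity of a form at a point can be lowered at the expense of a single centre.

\begin{lemma}\label{diff}
Let $S\subset[r]$ and $x\notin\Lambda_S$, and let $f$ be a nonzero form vanishing at $x$. There are a form $g$ of the same degree and a set $T\subset[r]\setminus S$ with $|T|\le1$ such that
\[
\mult_xg<\mult_xf,\qquad \mult_{\Lambda_I}g\ge\mult_{\Lambda_I}f-|I\cap T|\quad\text{for all }I.
\]
\end{lemma}
\begin{proof}
Choose a linear form $\ell$ vanishing on $\Lambda_S$ but not at $x$, and a vector $v$ with $\mult_x\partial_vf<\mult_xf$. By algebraic independence, there are derivations $\delta_i$ of the field $\CC$ with
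\[
\delta_i(p_{ia})=\ell(p_{ia})v,\qquad\delta_i(p_{ja})=0\quad(j\ne i).
\]
For $i\in S$ we take $\delta_i=0$. Let $\delta_i$ act on the coefficients of polynomials.

If a linear form $\lambda$ vanishes at $p_{ja}$, then $(\delta_i\lambda)(p_{ja})=-\lambda(\delta_ip_{ja})$. It follows that $\delta_i$ preserves the ideal of $\Lambda_I$ when $i\notin I$, and that $\theta=\ell\,\partial_v+\sum\delta_i$ preserves it for every $I$. A derivation preserving an ideal preserves its powers, and any derivation lowers the order of vanishing by at most 1. Finally
\[
\ell\,\partial_vf=\theta f-\sum_{i\notin S}\delta_if,
\]
so one of the forms on the right has smaller multiplicity at $x$ than $f$. Take that form for $g$.
\end{proof}

Fix real weights $w_I$ for $I$ in some collection $\mathcal I$ of nonempty subsets of $[r]$. For $\sigma\in\RR^r$, say that a nonzero form $f$ of positive degree has \emph{type} $\sigma$ if
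\[
\mult_{\Lambda_I}f\ge\Bigl(w_I+\sum_{i\in I}\sigma_i\Bigr)\deg f\qquad\text{for all }I\in\mathcal I.
\]
Write $\one_S$ for the indicator vector of $S$, and $\one=\one_{[r]}$.

\begin{theorem}\label{base}
Let $N\ge1$. Suppose that for every $S$ with $|S|\le N$ there is a form of type $\frac1N\one_S+\eta\one$ for some $\eta>0$. Let $x$ be a point lying in no $\Lambda_S$ with $|S|<N$. Then for every $\eta>0$, some form of type $-\eta\one$ does not vanish at $x$.
\end{theorem}
\begin{proof}
Let $\mathcal C$ be the closure of the set of pairs $(\sigma,\mu)$ for which some $f$ of type $\sigma$ has $\mult_xf\le\mu\deg f$. Products $f^{\deg g}g^{\deg f}$ show that $\mathcal C$ is convex. So
\[
\psi(\sigma)=\inf\{\mu:(\sigma,\mu)\in\mathcal C\}
\]
is a non-negative convex function. By hypothesis it is at most 1 near the origin and at each $\frac1N\one_S$ with $|S|\le N$. In particular it has a subgradient $\gamma$ at the origin:
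\[
\psi(\sigma)\ge\psi(0)+\gamma\cdot\sigma\qquad\text{for all }\sigma.
\]
Choose forms $f_\nu$ of types $\sigma_\nu\to0$ with $\mult_xf_\nu\le\mu_\nu\deg f_\nu$, where $\mu_\nu\to\psi(0)$.

Suppose $\psi(0)>0$, and let $S=\{i:\gamma_i\ge1\}$. A subset $S'\subset S$ of size $N$ would have $\psi(\frac1N\one_{S'})>1$. So $|S|<N$, and $x\notin\Lambda_S$. Apply Lemma \ref{diff} to $f_\nu$ repeatedly. After at most $\mult_xf_\nu$ steps we reach a form not vanishing at $x$. It has type $\sigma_\nu-y_\nu$, where $y_\nu\ge0$ is supported outside $S$ and $\one\cdot y_\nu\le\mu_\nu$. A limit point $y$ of the $y_\nu$ satisfies $\psi(-y)=0$, and therefore
\[
\gamma\cdot y\ge\psi(0)\ge\one\cdot y .
\]
This is impossible, because $\psi(0)>0$ and $\gamma_i<1$ on the support of $y$.

Hence $\psi(0)=0$. The same procedure with $S=\emptyset$ now gives forms that do not vanish at $x$ and whose types tend to 0.
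\end{proof}

\subsection*{Blowing up the spans}

Suppose $n+1\ge2s(m+1)$. Blow up the $L_i$, then the proper transforms of the $\Lambda_I$ with $|I|=2$, and so on up to $|I|=s$. The result $Y$ is a wonderful model in the sense of De Concini--Procesi \cite{DP}, and we say it has \emph{depth} $s$. By \cite[Theorems 1.2 and 1.3]{Li}, $Y$ is smooth, it is the blowup of the product of the ideals of these $\Lambda_I$, and two exceptional divisors $E_I$, $E_J$ meet only if $I\subset J$ or $J\subset I$. Subscripts of $E$ are always nonempty sets.

No centre lies in an earlier exceptional divisor. Each centre blown up before $\Lambda_I$ is either contained in its proper transform or disjoint from it. So the ideal of $\Lambda_I$ pulls back to that of $\sum_{J\subset I}E_J$, and
\[
H_I=H-\sum_{J\subset I}E_J
\]
is basepoint-free and defines the projection from $\Lambda_I$.

Let $Y'$ be the model of depth $s-|I|$ for the projected configuration. By the universal property of blowing up, the projection lifts to a morphism $\pi_I\colon Y\to Y'$ with $\pi_I^*H'_K=H_{I\cup K}$. Induction on $K$ gives
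\begin{equation}\label{pull}
\pi_I^*E'_K=\sum_{K\subset J\subset I\cup K}E_J,\qquad\text{and so}\qquad \pi_I^*E'_K|_{E_I}=E_{I\cup K}|_{E_I}.
\end{equation}

\begin{lemma}\label{convex}
Let $|I|=e\le s$, and let $c_0\ge\dots\ge c_e\ge0$ be a convex sequence. Then $c_0H-\sum_{J\subset I}c_{|J|}E_J$ is nef.
\end{lemma}
\begin{proof}
The class is a non-negative combination of $H_I$ and the classes
\[
N_l=lH-\sum_{J\subset I}\max(l-|J|,0)E_J\qquad(1\le l\le e).
\]
We show that $N_l$ is basepoint-free. Given $y\in Y$, the sets $J\subset I$ with $y\in E_J$ form a chain. Order $I$ so that they are initial segments. Partition $I$ into parts $I_1,\dots,I_l$, with the first $l$ elements in different parts. Then
\[
\sum_bH_{I\setminus I_b}=lH-\sum_{J\subset I}n_JE_J,
\]
where $n_J$ is the number of parts disjoint from $J$. We have $n_J\ge\max(l-|J|,0)$, with equality for initial segments. So $N_l$ is the sum of a basepoint-free class and an effective divisor missing $y$.
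\end{proof}

From now on put $\tau=1/\sqrt3$.

\begin{theorem}\label{nef}
Fix $m$. Let $t$ and $r$ depend on $n$, with $t\to\tau$ and $r\varphi_{n,m}(t)\le1-n^{-2}$. Put
\[
w_0=1,\quad w_1=t,\quad w_2=0.31,\quad w_3=0.09,\quad w_j=0\ \ (j\ge4).
\]
For $0\le e\le9$, let $Y^e$ be the model of depth $9-e$ for the configuration obtained by projecting from the span of $e$ centres. Then for large $n$ the class
\[
D^{(e)}=w_eH-\sum_Iw_{e+|I|}E_I
\]
is nef on $Y^e$.
\end{theorem}
\begin{proof}
We use descending induction on $e$; the cases $e\ge3$ are trivial. Let $e\le2$, and let $C\subset Y^e$ be an irreducible curve.

First suppose $C\subset E_I$, and put $e'=e+|I|$. By \eqref{pull}, the class $D^{(e)}$ agrees on $E_I$ with
\[
\pi_I^*D^{(e')}+(w_e-w_{e'})H-\sum_{J\subset I}(w_{e+|J|}-w_{e'})E_J .
\]
The sequence $(w_j)$ is convex for $t$ near $\tau$. So this class is nef, by induction and Lemma \ref{convex}.

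Now suppose $C$ lies in no $E_I$. Put $N=10-e\ge8$. The image of $C$ contains a point $x$ lying in no $\Lambda_S$ with $|S|<N$. We check the hypothesis of Theorem \ref{base} for the weights $w_{e+|I|}/w_e$, where $1\le|I|\le3-e$.

Fix $S$ with $|S|\le N$. There are at most $2^Nr^{j-l}$ sets $I$ with $|I|=j$ and $|I\cap S|=l$. Since $r\le t^{-n}$, their total cost is at most
\begin{equation}\label{cost}
n^{O(1)}\left(\frac{w_{e+j}/w_e+l/N}{t^{\,j-l}}\right)^{n}.
\end{equation}
At $t=\tau$, both $w_2/w_1$ and $w_3/w_2$ are less than $\tau$. So $w_{e+j}/w_e\le\tau^j$, with equality only for $(e,j)=(0,1)$. Also, for $1\le l\le j\le3$,
\[
l/N\le l/8<l\tau^2(1-\tau)\le\tau^{j-l}-\tau^j .
\]
Thus \eqref{cost} is exponentially small unless $(e,j,l)=(0,1,0)$. In that case the total cost is at most $1-n^{-2}$ by assumption. The sum of all costs is therefore less than 1 for large $n$, and stays so when the weights are raised slightly.

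Theorem \ref{base} now gives hypersurfaces that avoid $x$ and whose normalised multiplicities fall short of the weights by arbitrarily little. Their proper transforms and the $E_I$ all meet $C$ non-negatively. In the limit we get $D^{(e)}\cdot C\ge0$.
\end{proof}

\section{2-cycles on $X$ for large $n$}

For a 2-cycle $\alpha$ we write
\[
a_i=v_i(1)=E_iH_i\alpha,\qquad b_i=v_i(2)=E_iH\alpha,\qquad\beta=\sum b_i .
\]
A plane meeting $L_i$ in a point has $(a_i,b_i)=(1,0)$, and a plane meeting it in a line has $(a_i,b_i)=(0,1)$. Every surface has $a_i+b_i\le d$, because $H_i$ is nef. Before the main theorem we prove two lemmas that reduce the number of inequalities to be checked.

\begin{lemma}\label{hodge}
Every irreducible surface $Z\not\subset E$ satisfies $\beta\le\max(d,\sum a_i)$.
\end{lemma}
\begin{proof}
We work on a resolution of $Z$, where $E_i^2=b_i-a_i$. Suppose $\beta>\sum a_i$. Then $E^2>0$, and after renumbering $E_1^2>0$. The class $G=E_1-\sum_{i>1}E_i$ has $G^2=E^2>0$ and $GE_1>0$. By the Hodge index theorem, $G$ lies in the same component of the positive cone as the effective divisor $E_1$. Hence
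\[
0\le H_1G=a_1-(\beta-b_1),
\]
and $\beta\le a_1+b_1\le d$.
\end{proof}

\begin{lemma}\label{polytope}
Let $p\ge2$. Suppose $a_i,b_i\ge0$, $a_i+b_i\le d$, $\beta\le d$, and
\begin{equation}\label{facets}
\sum_{i\in A}a_i\le\min(|A|,p)(d-\beta)+\beta\qquad\text{whenever }|A|\ge2.
\end{equation}
Then $(d,a,b)$ is a non-negative combination of the vectors $(1,\one_A,0)$ with $|A|\le p$ and the vectors $(1,\one_A,\one_{\{i\}})$ with $|A|\le1$ and $i\notin A$.
\end{lemma}
\begin{proof}
Let $Q$ be the set of $a'$ for which $(d,a',b)$ is such a combination. It is compact, convex, and closed under decreasing coordinates within $\RR^r_{\ge0}$. So it is enough to find, for each $y\in\RR^r_{\ge0}$, some $a'\in Q$ with $y\cdot a\le y\cdot a'$. We may assume $y_1\ge y_2\ge\cdots$ and, padding with zeros, that $r\ge p$. Take
\[
a'=(d-\beta)\one_{[p]}+(\beta-b_1)\one_{\{1\}}+b_1\one_{\{2\}}\in Q .
\]
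The hypotheses say that each partial sum of $a$ is at most the corresponding partial sum of $a'$. Summation by parts finishes the proof.
\end{proof}

\begin{theorem}\label{main}
Fix $m\ge0$, and put $R(n)=m!\,3^{n/2}\big/\bigl((\sqrt3-1)n\bigr)^m$. Then
\[
1\le\liminf_{n\to\infty}\frac{\rho_2(n,m)}{R(n)}\le\limsup_{n\to\infty}\frac{\rho_2(n,m)}{R(n)}\le\exp\left(\frac{(3-\sqrt3)\,m}{4}\right).
\]
\end{theorem}
\begin{proof}
Note that $R(n)\sim1/\varphi_{n,m}(\tau)$. In both halves of the proof we take
\[
r=\lfloor(1-n^{-2})/\varphi_{n,m}(t)\rfloor
\]
for a suitable $t$. We use the nef class $D=D^{(0)}$ on $Y=Y^0$ from Theorem \ref{nef}.

\emph{The lower bound.} Take $t=\tau$, and let $Z\subset X$ be an irreducible surface. If $Z$ maps into some $\Lambda_I$ with $|I|\le9$, then Lemma \ref{toric} applies. Otherwise its proper transform on $Y$, again called $Z$, lies in no $E_I$.

Since exceptional divisors with incomparable indices are disjoint,
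\[
H^2-D^2=\sum_{|I|\le3}w_{|I|}E_IB_I,\qquad B_I=2H-w_{|I|}E_I-2\sum_{J\subsetneq I}w_{|J|}E_J .
\]
The weights were chosen so that the sequences
\[
(2,\ 2\tau,\ 0.31)\qquad\text{and}\qquad(2,\ 2\tau,\ 0.62,\ 0.09)
\]
are convex; here $2\tau=1.15470\ldots$. By Lemma \ref{convex}, $B_I$ is nef for $|I|=2,3$, so those terms are non-negative on $Z$. For $I=\{i\}$ we have $B_I=\tau H_i+(2-\tau)H$. Since $D^2Z\ge0$, we obtain
\begin{equation}\label{three}
d\ge\sum_i\bigl(\tau^2a_i+(2\tau-\tau^2)b_i\bigr)\ge\tfrac13\Bigl(\sum_ia_i+2\beta\Bigr).
\end{equation}
Together with Lemma \ref{hodge}, this gives $\beta\le d$.

Next, by \eqref{pull} and Theorem \ref{nef}, the class
\[
\pi_{\{i\}}^*D^{(1)}=\tau H_i-\sum_{K\not\ni i}w_{|K|+1}\bigl(E_K+E_{K\cup\{i\}}\bigr)
\]
is nef. Intersecting it with $H_iZ$ gives $0.31(\beta-b_i)\le\tau(d-a_i-b_i)$. As $0.31>\tau/2$, it follows that $a_i\le d-\beta/2$.

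This proves \eqref{facets} with $p=3$ for $|A|=2$, and \eqref{three} proves it for $|A|\ge3$. By Lemma \ref{polytope}, $[Z]\in\mathcal P_2$. Thus $\rho_2(n,m)\ge r$ for large $n$.

\emph{The upper bound.} Fix $c>(3-\sqrt3)m/4$ and take $t=\tau\exp(-c/n)$, so that $r\sim\exp(c)R(n)$. Consider the class
\[
\Theta=3H^2-\sum_iE_i(H_i+2H),\qquad \Theta\cdot\alpha=3d-\sum_i(a_i+2b_i).
\]
It has degree 1 on each linear surface in $E$. It is non-negative on proper transforms of planes, since any four of the $V_i$ are independent. The pushforward of $D^{n-2}$ to $X$ is pseudoeffective, so it suffices to prove that $\Theta D^{n-2}<0$ for large $n$.

We first show that $\Theta D^{n-2}-\Theta D_t^{n-2}$ is exponentially small. Introducing the weights $w_2$ and $w_3$ in turn gives
\[
D^{n-2}-D_t^{n-2}=-(n-2)\sum_{|I|=2,3}\int_0^{w_{|I|}}E_I\,(uH_I+P_{I,u})^{n-3}\,du,
\]
where $P_{I,u}=(1-u)H-\sum_{J\subsetneq I}(w_{|J|}-u)E_J$. On $E_I$ the class $P_{I,u}$ is pulled back from the centre of the corresponding blowup, which has dimension less than $3(m+1)$. So only boundedly many of its powers contribute.

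The classes $E_I$, $P_{I,u}$ and $\Theta|_{E_I}$ are polynomials with bounded coefficients in the $H_J$ with $J\subset I$, where $H_\emptyset=H$. Every monomial of degree $n$ in the $H_J$ lies in $[0,1]$, because $H_J$ is nef and $H-H_J$ is effective. So each $I$ contributes at most $n^{O(1)}w_{|I|}^n$ in absolute value. There are at most $t^{-jn}$ sets of size $j$, and $w_2<\tau^2$, $w_3<\tau^3$. This proves the claim.

It remains to evaluate $\Theta D_t^{n-2}$ on $X$. Put $z_j=\binom{n-2}{j}(1-t)^jt^{n-2-j}$, with $z_{-1}=0$. The class $D_t^{n-2}$ has $d\le1$, $a_i=z_m$ and $b_i=z_{m-1}$. We also have
\[
\varphi_{n,m}(t)=t^2z_m+(2t-t^2)z_{m-1}+O(z_m/n^2),\qquad\frac{z_{m-1}}{z_m}=\frac{m}{(\sqrt3-1)n}+O(n^{-2}).
\]
Therefore
\[
\sum_i(a_i+2b_i)=\frac1{t^2}\Bigl(1-\Bigl(\frac2t-3\Bigr)\frac{z_{m-1}}{z_m}\Bigr)+O(n^{-2})
=3+\frac6n\Bigl(c-\frac{(3-\sqrt3)m}{4}\Bigr)+O(n^{-2}).
\]
By the choice of $c$, we get $\Theta D^{n-2}<0$ for large $n$.
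\end{proof}

\section{2-cycles on $X^5_r$ and $X^6_r$}

In these dimensions a plane can meet four very general lines, so the linear cone is larger. In place of Theorem \ref{nef} we use two nef classes constructed in the Appendix.

\begin{theorem}\label{small}
The cone $\Eff_2(X^5_r)$ is linearly generated if and only if $r\le5$. The cone $\Eff_2(X^6_r)$ is linearly generated if and only if $r\le9$.
\end{theorem}
\begin{proof}
Let $n=5$ or $6$, and put $D=2H-E$. Then $D^2\alpha=4d-\sum a_i-3\beta$. Meeting a line imposes $n-3$ conditions on the $3(n-2)$-dimensional family of planes. By Kleiman's transversality theorem, a plane therefore meets at most four of the lines. Any three lines are independent, so a plane containing one meets at most one other. Since $D$ is ample on $E$, it follows that $D^2$ is non-negative on all linear surfaces.

On the other hand, $D^n=2^n-(n+1)r$ is negative for $(n,r)=(5,6)$ and $(6,10)$. By Lemma \ref{descent}, linear generation fails in these cases. It holds for $X^5_5$ by \cite[Theorem 4.1]{PP}, so it remains to treat $X^6_9$.

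Any four of the $V_i\subset\CC^7$ contain nonzero vectors with sum zero, and these define a plane meeting the four lines. So all the vectors in Lemma \ref{polytope} with $p=4$ are linear classes.

Let $Z\subset X^6_9$ be an irreducible surface. By Lemma \ref{toric} we may assume that it does not map into the span of two lines. By Lemma \ref{six}, $D$ is nef, so
\begin{equation}\label{four}
\sum a_i+3\beta\le4d .
\end{equation}
Lemma \ref{hodge} then gives $\beta\le d$. We claim that
\begin{equation}\label{proj}
\beta-b_i\le\tfrac32(d-a_i-b_i)\qquad\text{for all }i.
\end{equation}

Let $Z'\subset\PP^4$ be the image of $Z$ under projection from $L_i$. Suppose first that $\dim Z'\le1$. If $b_j>0$ for some $j\ne i$, then $Z'$ is the image of $L_j$ and $Z$ maps into $\Lambda_{\{i,j\}}$, which we excluded. So $\beta=b_i$, and \eqref{proj} holds.

Now suppose $Z\to Z'$ is generically finite of degree $q$. Use primes for the invariants of the proper transform of $Z'$ in $X^4_8$. By Lemma \ref{nine}, $3H'-E'$ is nef, and squaring it gives $\sum a'_j+5\beta'\le9d'$. Lemma \ref{hodge} then gives $\beta'\le\frac32d'$. We have $qd'=H_i^2Z=d-a_i-b_i$. On a common resolution, $E'_j-E_j$ is effective, because the ideal of $\Lambda_{\{i,j\}}$ is contained in that of $L_j$. Intersecting with $H_i$ gives $qb'_j\ge b_j$. This proves \eqref{proj}.

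From \eqref{proj} we get $a_i\le d-\frac23\beta$. This gives \eqref{facets} with $p=4$ for $|A|=2,3$, and \eqref{four} gives it for $|A|\ge4$. Lemma \ref{polytope} completes the proof.
\end{proof}

\section{Curves and $k$-cycles on $X$}

We now turn to cycles of other dimensions. For curves, Theorem \ref{base} applies directly.

\begin{proposition}
For fixed $m$ we have $\rho_1(n,m)=1/\varphi_{n,m}(\frac12)-O(n)$. Moreover $\rho_1(4,1)=\rho_1(6,1)=9$.
\end{proposition}
\begin{proof}
For an integer $p$, the polytope $\{v\in[0,1]^r:\sum v_i\le p\}$ has integral vertices. Suppose any $p$ centres have a common transversal line, and no $p+1$ do. Then $\Eff_1(X)$ is linearly generated exactly when $pH-E$ is nef. We have $p=3$ for lines in $\PP^4$, and $p=2$ if $n+1\ge3(m+1)$.

The upper bounds now follow from $(pH-E)^n\ge0$, and the two exact values from Lemmas \ref{nine} and \ref{six}. For the remaining lower bound, put $N=\lfloor(n+1)/(m+1)\rfloor$. Since $\varphi_{n,m}(t)/t^n$ is non-increasing, Theorem \ref{base} applies with weight $\frac12$ on each $L_i$ as soon as
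\[
\bigl(r+N(1+2/N)^n\bigr)\varphi_{n,m}(\tfrac12)<1 .
\]
Here $N(1+2/N)^n=O(n)$. Then $2H-E$ is non-negative on curves that do not map into a span of fewer than $N$ centres. Lemma \ref{toric} deals with the other curves.
\end{proof}

\begin{theorem}\label{allk}
Let $k\ge1$ and $m\ge0$.
\begin{enumerate}
\item[(a)] Let $N\ge2k+3$ be an integer with $(2N-1)(m+1)\le n+1$. Then $\Eff_k(X)$ is linearly generated whenever
\[
r<(n+1)^{-m}\Bigl(\frac{k}{k+1}+\frac2N\Bigr)^{N(m+1)-n-1}.
\]
\item[(b)] If $(k+2)(m+1)\le n+1$ and $r>(k+1)^{n/k}$, then $\Eff_k(X)$ is not linearly generated.
\end{enumerate}
\end{theorem}

Taking $N=\lceil\sqrt n\,\rceil$ gives the bounds in the introduction.

\begin{proof}
(a): The hypothesis for $k$ implies it for $k-1$. We show by induction that every $k$-dimensional subvariety $Z$ has its class in $\mathcal P_k$. By Lemma \ref{toric}, we may assume that $r\ge2N$ and that $Z$ maps into no $\Lambda_I$ with $|I|\le2N-2$. Scale its class so that $d=1$, and put
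\[
u_i=1-v_i(0),\qquad\eta=\frac{k+1}N,\qquad\varepsilon=\frac{1-\eta}{k+1}.
\]
By Lemma \ref{toric}(a), fewer than $N$ indices have $u_i>\eta$. Choose a set $S$ of size $N-1$ containing them. Put $\varepsilon_i=0$ for $i\in S$ and $\varepsilon_i=\varepsilon$ otherwise, and let $D=H-\sum(1-\varepsilon_i)E_i$.

Project from $\Lambda_S$ to $\PP^{n'}$, where $n'=n-(N-1)(m+1)$. The bound on $r$ gives $r\varphi_{n',m}(1-\varepsilon+1/N)<1$. So Theorem \ref{base} applies to the image of a general point of $Z$, with weight $1-\varepsilon$ on each projected centre. Take the cones with vertex $\Lambda_S$ over the resulting hypersurfaces. They show that $D$ is a limit of effective divisors not containing $Z$, so $DZ$ is pseudoeffective.

For $k\ge2$, the class $DZ$ has degree $1-\sum(1-\varepsilon_i)v_i(k)$. Its invariants for $1\le l\le k-1$ are $(1-\varepsilon_i)v_i(l)+\varepsilon_iv_i(l+1)$, and those for $l=0$ are non-negative because $H_i$ is nef. By induction and Lemma \ref{measure}, it is represented by a measure on vectors with sum at most $k$. For $k=1$, put mass $DZ$ at the zero vector instead.

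In either case, add mass $(1-\varepsilon_i)v_i(k)$ at $k\one_{\{i\}}$ for each $i$. We obtain a random vector $\jj$, on a probability space without atoms, with $\sum j_i\le k$ and
\[
\Pr(j_i=l)=(1-\varepsilon_i)v_i(l)+\varepsilon_iv_i(l+1)\qquad(1\le l\le k),
\]
where $v_i(k+1)=0$. For $i\notin S$ this gives $(1-\varepsilon)u_i\le\Pr(j_i\ge1)\le u_i\le\eta$. Hence
\begin{equation}\label{total}
\varepsilon\sum_{i\notin S}u_i\le\frac{\varepsilon k}{1-\varepsilon}\le1-\eta .
\end{equation}

We will find pairwise disjoint events $A_{il}\subset\{j_i=l\}$ of probability $\varepsilon v_i(l+1)$, for $i\notin S$ and $0\le l<k$. Raising $j_i$ by 1 on $A_{il}$ then gives a random vector with sum at most $k+1$ and marginals $v_i$. By Lemma \ref{measure}, this will prove (a).

First take $l\ge1$. The sequence $F_i(l)=H^lH_i^{k-l}Z$ is log-concave, by the Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz}. Hence
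\[
v_i(l)\ge\frac{F_i(l)}{F_i(l+1)}\,v_i(l+1)\ge(1-\eta)v_i(l+1),
\]
and so $\varepsilon v_i(l+1)\le\Pr(j_i=l)/(k+1)$. Split each event on which $\jj$ is constant into $k+1$ equal parts, and reserve one part for each nonzero coordinate of $\jj$. Choose $A_{il}$ inside the parts reserved for $i$.

Then choose the $A_{i0}$ one after another. The total probability required by all the $A_{il}$ is the left side of \eqref{total}. So when we come to $A_{i0}$, the unused part of the space has probability at least $\eta+\varepsilon v_i(1)$. At most $\eta$ of it has $j_i\ge1$, so there is room for $A_{i0}$.

(b): Any $k+2$ of the $V_i$ are independent, so every linear class satisfies
\[
\sum_i(d-v_i(0))\le(k+1)d .
\]
Choose points $x_i\in L_i$, and apply Lemma \ref{descent} to their blowup with $t=(k+1)^{-1/k}$. We get a $k$-dimensional variety $W\subset\PP^n$ of degree $d$ with $\sum\mult_{x_i}W>(k+1)d$. It contains several of the $x_i$, so lies in no $L_i$.

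On a resolution of $W$, the nef class defining projection from $x_i$ exceeds $H_i$ by an effective divisor. Comparing $k$-th powers gives $v_i(0)\le d-\mult_{x_i}W$. So the proper transform of $W$ on $X$ violates the displayed inequality.
\end{proof}

\section{Appendix: nef divisors on $X^4_9$ and $X^6_9$}

Here we prove the two lemmas used in Theorem \ref{small}. A class that is nef on one fibre of a family is nef on a very general fibre \cite[Proposition 1.4.14]{Laz}. So it is enough to find one suitable configuration of disjoint lines. Both classes are ample on $E$, so we need only consider curves outside $E$.

We use the following standard observation, which for quadrics gives the bound $2^n$ of \cite{CLO}.

\begin{lemma}\label{points}
Let $A$ be a big and basepoint-free divisor on a smooth projective variety of dimension $e\ge2$. Blow up at most $A^e$ very general points, with total exceptional divisor $G$. Then $A-G$ is nef.
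\end{lemma}
\begin{proof}
By Bertini's theorem, $e-1$ general members of $|A|$ meet in a smooth irreducible curve. Specialise the points to this curve. Then $A-G$ can be negative only on its proper transform. There the degree is $A^e$ minus the number of points, which is non-negative.
\end{proof}

\begin{lemma}\label{nine}
The class $3H-E$ is nef on $X^4_r$ for $r\le9$.
\end{lemma}
\begin{proof}
We may take $r=9$. Choose three general hyperplanes, and three very general lines in each. A negative curve must lie in the proper transform of one of the hyperplanes. This is the blowup of $\PP^3$ in three lines and six points. They are very general, since any three points are coplanar. On the blowup of $\PP^3$ in three lines, $A=H_1+H_2+H_3$ is basepoint-free with $A^3=6$. Now apply Lemma \ref{points}.
\end{proof}

\begin{lemma}\label{six}
The class $2H-E$ is nef on $X^6_9$.
\end{lemma}
\begin{proof}
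Take a very general $\PP^6\subset\PP(\wedge^2\CC^5)$. Let $x_{ij}$ be the restrictions to it of the Pl\"ucker coordinates for a very general basis of $\CC^5$. The three quadrics
\[
x_{45}x_{ij}-x_{i4}x_{j5}+x_{i5}x_{j4}\qquad(1\le i<j\le3)
\]
have zero locus $T\cup\Sigma$. Here $T=\mathbf G(1,4)\cap\PP^6$ is the quintic del Pezzo threefold. The other component $\Sigma\cong\PP^1\times\PP^2$ is the Segre threefold in $\{x_{45}=0\}$, parametrised by $x_{ib}=s_by_i$ for $i\le3$ and $b=4,5$. They meet in the surface $S=T\cap\{x_{45}=0\}$.

The surface $S$ is very general in each of the two threefolds. On $\Sigma$ its equation is $x_{12}y_3-x_{13}y_2+x_{23}y_1$, a very general form of bidegree $(1,2)$. On $T$ it is a very general hyperplane section. Indeed, as the basis varies, the hyperplane $x_{45}=0$ runs over the 6-dimensional dual Grassmannian. This misses the plane of hyperplanes containing $\PP^6$, so it maps finitely onto the dual of $\PP^6$.

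The lines on $T$ are parametrised by $\PP^2$ and cover $T$ \cite{FN}. A smooth hyperplane section of $T$ is a quintic del Pezzo surface. It contains only finitely many lines, so a general line on $T$ meets it transversely in a general point.

Choose six very general lines $L_1,\dots,L_6$ on $T$, and three very general lines $\PP^1\times\{\text{point}\}$ on $\Sigma$. Each meets the other threefold in one reduced, very general point of $S$. The nine lines are disjoint and lie on the three quadrics. So it suffices to prove that $2H-E$ is nef on the proper transforms of $\Sigma$ and $T$.

The proper transform of $\Sigma$ is the blowup of $\PP^1\times\operatorname{Bl}_3\PP^2$ in six points. These are very general, since $S$ moves in an 11-dimensional linear system. Before the points are blown up, our class is
\[
A=\mathcal O(2)\boxtimes\mathcal O(2h-e_1-e_2-e_3),
\]
in the usual notation for classes on $\operatorname{Bl}_3\PP^2$. This is basepoint-free with $A^3=6$, so Lemma \ref{points} applies.

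The proper transform of $T$ is its blowup in $L_1,\dots,L_6$ and three very general points. A general triple of lines on $T$ spans a hyperplane, this hyperplane cuts $T$ in a smooth surface, and no line on $T$ meets all three. Indeed these are open conditions, and they hold for three of the four exceptional curves of $S\cong\operatorname{Bl}_4\PP^2$.

Let $S_1$ and $S_2$ be the hyperplane sections containing $L_1,L_2,L_3$ and $L_4,L_5,L_6$. Specialise two of the three points to very general points of $S_1$, and the third to a very general point of $S_2$. A negative curve must then lie in the proper transform of $S_1$ or $S_2$.

The first of these is the blowup of $S_1$ in five very general points, three of which come from $L_4,L_5,L_6$. On $S_1$ our class is $A=-2K_{S_1}-L_1-L_2-L_3$. It is non-negative on every line, so it is nef and hence basepoint-free. Since $A^2=5$, Lemma \ref{points} applies. The same argument works for $S_2$, with four points.
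\end{proof}

\begin{thebibliography}{DHST}
\bibitem[BDP]{BDP} M. C. Brambilla, O. Dumitrescu, E. Postinghel, On a notion of speciality of linear systems in $\PP^n$, arXiv:1210.5175.
\bibitem[BU]{BU} G. Bini, L. Ugaglia, Fiber and linear generation of cycle cones on point blowups, arXiv:2612.45495.
\bibitem[CLO]{CLO} I. Coskun, J. Lesieutre, J. C. Ottem, Effective cones of cycles on blowups of projective space, \emph{Algebra Number Theory} 10 (2016), 1983--2014.
\bibitem[DHST]{DHST} M. Dumnicki, B. Harbourne, T. Szemberg, H. Tutaj-Gasi\'nska, Linear subspaces, symbolic powers and Nagata type conjectures, arXiv:1207.1159.
\bibitem[DP]{DP} C. De Concini, C. Procesi, Wonderful models of subspace arrangements, \emph{Selecta Math.} 1 (1995), 459--494.
\bibitem[EKL]{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, Local positivity of ample line bundles, \emph{J. Differential Geom.} 42 (1995), 193--219.
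\bibitem[FN]{FN} M. Furushima, N. Nakayama, The family of lines on the Fano threefold $V_5$, \emph{Nagoya Math. J.} 116 (1989), 111--122.
\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.
\bibitem[Li]{Li} L. Li, Wonderful compactification of an arrangement of subvarieties, arXiv:math/0611412.
\bibitem[PP]{PP} N. Pintye, A. Prendergast-Smith, Effective cycles on some linear blowups of projective spaces, \emph{Nagoya Math. J.} 243 (2021), 243--262. Numbering refers to arXiv:1812.08476.
\bibitem[Xu]{Xu} G. Xu, Curves in $\PP^2$ and symplectic packings, \emph{Math. Ann.} 299 (1994), 609--613.
\end{thebibliography}
\end{document}
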